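\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm, mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\sfX}{\mathsf{X}}
\newcommand{\sfY}{\mathsf{Y}}
\newcommand{\sfw}{\mathsf{w}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\relome}[1]{\Omega^{#1}_{X/\Delta}(\log Y)}
\newcommand{\logt}{\lvert\log\lvert t\rvert\rvert}

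\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem*{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Limits of Hodge structures via the smooth fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Chen's theorem on the polarized limiting mixed Hodge structure of a K\"ahler degeneration whose central fiber has simple normal crossings and arbitrary multiplicities. Hodge theory is applied only to the smooth fibers. An elementary bound for the $L^2$-norms of logarithmic forms implies a $\partial\dbar$-lemma on the central fiber, which controls the Hodge filtration. The same bound and the maximum principle give the weights and the polarization.
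\end{abstract}

\maketitle

\section{Introduction}

\subsection{Limits of Hodge structures}
Let a family of compact K\"ahler manifolds over the unit disk degenerate at the origin. The Hodge structures of the smooth fibers then have a limit, which is a mixed Hodge structure. Schmid~\cite{Sch73} constructed it from the period map, and Steenbrink~\cite{Ste76} from logarithmic forms on the central fiber. In this paper we derive it, with its polarization, from one estimate on the smooth fibers.

Throughout, $(X,\omega)$ is a K\"ahler manifold of dimension $n+1$, and $f\colon X\to\Delta$ is a proper holomorphic map onto the unit disk, smooth over $\Delta^*=\Delta\setminus\{0\}$. The central fiber $Y=\sum e_iY_i$ is a divisor whose support has simple normal crossings. We write $t$ both for the coordinate on $\Delta$ and for $f$, and we shrink $\Delta$ freely. The space of interest is
\[
V^j=\bH^j\bigl(X,\relome{\bullet}|_Y\bigr),\qquad V=\bigoplus_j V^j .
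\]
It is the fiber at $0$ of the vector bundle $\bigoplus_j\bR^jf_*\relome{\bullet}$. On this bundle the Gauss-Manin connection has a logarithmic pole, whose residue $R$ has eigenvalues in $[0,1)\cap\Q$. These facts are due to Steenbrink and are reproved in \S\ref{sec:logdr}.

Let $R=R_s+N$ be the decomposition of $R$ into semisimple and nilpotent parts. The monodromy filtration $W$ of $N$ is the unique one with $NW_\ell\subset W_{\ell-2}$ and $N^\ell\colon\gr^W_\ell\simeq\gr^W_{-\ell}$ for $\ell\geq0$. The stupid filtration of the complex induces a filtration $F$ on $V$.

\begin{theorem}[Steenbrink~\cite{Ste76}, Guill\'en-Navarro Aznar~\cite{GNA90}]
If $Y$ is reduced, then $R=N$, and $F$ induces a Hodge structure of weight $j+\ell$ on $\gr^W_\ell V^j$.
\end{theorem}

Chen~\cite{Che21} used holonomic $\sD$-modules to treat arbitrary multiplicities, one eigenvalue of $R$ at a time.

\subsection{Main results}
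Let $V_\alpha$ be the $\alpha$-eigenspace of $R_s$, and put $V_{\geq\alpha}=\bigoplus_{\beta\geq\alpha}V_\beta$ and $V_{>\alpha}=\bigoplus_{\beta>\alpha}V_\beta$. We filter $V_\alpha\simeq V_{\geq\alpha}/V_{>\alpha}$ as a subquotient of $V$:
\begin{equation}\label{eq:F}
F^pV_\alpha=\mathrm{im}\,\bigl(F^pV\cap V_{\geq\alpha}\to V_\alpha\bigr).
\end{equation}
Let $\sfX=2\pi\ii\,[\omega]\wedge$, and let $S$ be the limit of the intersection pairings of the smooth fibers, defined by Example~\ref{ex:kahler} and \S\ref{subsec:log}. We prove the main theorem of~\cite{Che21}.

\begin{thmA}\label{thm:main}
For every $\alpha$, the space
\[
\bigoplus_{k,\ell\in\Z}\gr^W_\ell V^{n+k}_\alpha,
\]
with the filtration $F$, the operators $\sfX$ and $N$, and the pairing $S$, is a polarized bigraded Hodge-Lefschetz structure of central weight $n$. In particular, each $V^j$ carries a complex mixed Hodge structure with Hodge filtration $\bigoplus_\alpha F^\bullet V^j_\alpha$ and weight filtration $W_{\bullet-j}$.
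\end{thmA}

The definition is recalled in \S\ref{subsec:hl}. In the shifted notation of~\cite{Che21}, $V^{n+k}$ is $\bH^k(X,\relome{\bullet+n}|_Y)$. Theorem~\ref{thm:hodge} below shows that \eqref{eq:F} is the Hodge filtration used there. The other results of that paper include a description of the limit by cyclic covers of the strata of $Y$, and the local invariant cycle theorem. We neither use nor reprove them.

\subsection{What is new}
Earlier proofs take one of two routes. The first puts a weight filtration on an object supported on $Y$. It computes the graded pieces by Hodge theory on the strata of $Y$ or on their covers, and then carries a polarization through the weight spectral sequence~\cite{Ste76,GNA90,Sai88,Che21}. The second starts from the asymptotic theory of abstract variations, due to Schmid and much simplified by Sabbah and Schnell~\cite{SS22}. This theory needs the curvature estimate for period maps and the nilpotent orbit theorem. To identify the abstract limit filtration with $F$, one then appeals to Steenbrink's results from the first route.

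The present proof needs none of these inputs, and no semistable reduction. It takes for granted the classical Hodge theory of compact K\"ahler manifolds and their smooth families~\cite{Voi02}, Grauert's coherence theorem, Serre duality, and the normal form of a logarithmic connection.

The new step is \S\ref{sec:hodge}, where the $\partial\dbar$-lemma passes from the smooth fibers to the central one. We know of no earlier occurrence of this argument. Popovici~\cite{Pop17} relates small eigenvalues of Laplacians to the Hodge spectral sequence of a fixed manifold. Small eigenvalues in a degeneration are studied in~\cite{Cao26}, but we need no information about them. For algebraic semistable families, degeneration of the Hodge spectral sequence can also be proved by reduction modulo $p$; see~\cite{ShSh19}.

The other ingredients are borrowed. The complexes $C_\alpha$ below appear in~\cite{Che21}, and so does a version of the eigenvalue argument of \S\ref{sec:logdr}. Metrics of Poincar\'e type are standard~\cite{Zuc79}, as are logarithmic bounds for $L^2$-metrics on direct images of canonical sheaves~\cite{Yos10}. The method of \S\ref{sec:weight} is that of Sabbah and Schnell: compare with a model variation, in the manner of Simpson~\cite{Sim90}, and then rescale. Our estimate supplies the hard analytic input of that method, and what is left is proved here in full.

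\subsection{Strategy overview}
For $\alpha\in\R$, put
\[
K_\alpha=\relome{\bullet}\otimes\sO_X(-\ceil{\alpha Y}),\qquad C_\alpha=K_\alpha/K_{>\alpha},
\]
where $K_{>\alpha}=K_{\alpha+\delta}$ for small $\delta>0$. Each of these complexes has its stupid filtration $F$. We show that, for a suitable K\"ahler metric, a smooth form with values in $K_\alpha$ has $L^2$-norm $O(|t|^\alpha\logt^n)$ on the fiber $X_t$.

This estimate is used twice. First, a form that is $\dbar$-closed modulo $K_{>\alpha}$ is $\dbar$-closed on $X_t$ up to a relative error of about $|t|^\delta$. We cut the spectrum of the Laplacian at $|t|^{\delta}$ and apply Serre duality, with the following result.

\begin{thmA}\label{thm:hodge}
The map $\bR^jf_*F^pK_\alpha\to\bR^jf_*K_\alpha$ is the inclusion of a subbundle. The Hodge spectral sequences of $C_\alpha$ and of $\relome{\bullet}|_Y$ degenerate at $E_1$. For $0\leq\alpha<1$, the isomorphism $\bH^j(C_\alpha)\simeq V^j_\alpha$ identifies $\bH^j(F^pC_\alpha)$ with $F^pV^j_\alpha$.
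\end{thmA}

Second, the estimate bounds Hodge norms, because harmonic forms minimize the $L^2$-norm. The maximum principle turns this crude bound into a sharp one, and the sharp bound makes the rescaled Hodge structures converge. In the next statement, the notation $V_\alpha$, $N$, $W$ and \eqref{eq:F} refers to an arbitrary bundle.

\begin{thmA}\label{thm:limit}
Let $\cV$ be a holomorphic vector bundle on $\Delta$, filtered by subbundles $F^p\cV$. Suppose it has a logarithmic connection whose residue on $V=\cV|_0$ has eigenvalues in $[0,1)$. Assume that:
\begin{enumerate}
\item over $\Delta^*$ it is a variation of Hodge structure of weight $w$, polarized by $S$;
\item for some $\nu$, every section $s$ with $s(0)\in V_\alpha$ has Hodge norm $O(|t|^\alpha\logt^\nu)$.
\end{enumerate}
Then $F$ is the Hodge filtration of a Hodge structure of weight $w+\ell$ on $\gr^W_\ell V_\alpha$, and $N$ has type $(-1,-1)$. For $\ell\geq0$, the form $S(N^\ell-,-)$ polarizes the kernel of $N^{\ell+1}$ in $\gr^W_\ell V_\alpha$.
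\end{thmA}

Theorem~\ref{thm:main} follows by applying this to the primitive cohomology of the fibers.

\subsection{Outline}
Conventions and standard facts are collected in \S\ref{sec:pre}, and the connection is constructed in \S\ref{sec:logdr}. We prove the estimate and Theorem~\ref{thm:hodge} in \S\ref{sec:hodge}, Theorem~\ref{thm:limit} in \S\ref{sec:weight}, and Theorem~\ref{thm:main} in \S\ref{sec:lmhs}.

\section{Preliminaries}\label{sec:pre}

\subsection{Polarized bigraded Hodge-Lefschetz structures}\label{subsec:hl}
All Hodge structures are complex. A Hodge structure of weight $w$ is a decomposition $\bigoplus_{p+q=w}H^{p,q}$, with filtrations $F^p=\bigoplus_{a\geq p}H^{a,b}$ and $G^q=\bigoplus_{b\geq q}H^{a,b}$. A Hermitian form $S$ \emph{polarizes} it if the decomposition is orthogonal and $(-1)^qS$ is positive definite on $H^{p,q}$. The sum of these positive forms is the \emph{Hodge metric}. A polarized Hodge structure is determined by $F$ and $S$.

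A \emph{polarized bigraded Hodge-Lefschetz structure} of central weight $n$ is a finite-dimensional space $E=\bigoplus E_{k,\ell}$ with commuting operators $\sfX\colon E_{k,\ell}\to E_{k+2,\ell}$ and $N\colon E_{k,\ell}\to E_{k,\ell-2}$ and a Hermitian form $S$, subject to the following conditions.
\begin{enumerate}
\item Each $E_{k,\ell}$ is a Hodge structure of weight $n+k+\ell$. The operators $\sfX$ and $N$ have types $(1,1)$ and $(-1,-1)$.
\item We have $\sfX^k\colon E_{-k,\ell}\simeq E_{k,\ell}$ for $k\geq0$, and $N^\ell\colon E_{k,\ell}\simeq E_{k,-\ell}$ for $\ell\geq0$.
\item The form $S$ pairs $E_{k,\ell}$ only with $E_{-k,-\ell}$, and $\sfX$ and $N$ are self-adjoint.
\item For $k,\ell\geq0$, the form $S(\sfX^kN^\ell-,-)$ polarizes the bi-primitive part $P_{k,\ell}=E_{-k,\ell}\cap\ker\sfX^{k+1}\cap\ker N^{\ell+1}$.
\end{enumerate}

\begin{rem}
Condition (2) makes $E$ a representation of $\fsl_2(\C)\times\fsl_2(\C)$ with $\sfX_1=\sfX$ and $\sfY_2=-N$. For $v\in P_{k,\ell}$, the product $\sfw_1\sfw_2$ of the Weil elements sends $\sfX^iN^rv$ to a positive multiple of $(-1)^{i+r}\sfX^{k-i}N^{\ell-r}v$. So (4) says that $S(-,\sfw_1\sfw_2-)$ polarizes every $E_{k,\ell}$, which is the formulation in~\cite{Che21}. To have $\sfY_2=N$ instead, multiply $S$ by $(-1)^\ell$ on $E_{k,\ell}$.
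\end{rem}

\begin{ex}\label{ex:kahler}
On a compact K\"ahler manifold $Z$ of dimension $n$, put
\[
S(a,b)=\frac{(-1)^{j(j+1)/2}}{(2\pi\ii)^n}\int_Za\wedge\bar b,\qquad a\in H^{2n-j}(Z,\C),\quad b\in H^j(Z,\C).
\]
This form is Hermitian, and $\sfX$ is self-adjoint. By the Hodge-Riemann relations, $S(\sfX^k-,-)$ polarizes the primitive part of $H^{n-k}(Z,\C)$. The Hodge norm of a primitive class equals the $L^2$-norm of its harmonic representative, up to a constant depending only on $n$ and $k$.
\end{ex}

\subsection{Logarithmic connections}\label{subsec:log}
Let $\cV$ be a bundle on $\Delta$ with a logarithmic connection, and write $\nabla$ for the covariant derivative along $t\partial_t$. Suppose that the residue $R$ on $V=\cV|_0$ has eigenvalues in $[0,1)$. Then there is a unique trivialization $\cV\simeq V\otimes\sO_\Delta$, equal to the identity at $0$, in which $\nabla=t\partial_t+R$~\cite[Chapter 4]{CL55}. Put $t=e^z$. We identify $v\in V$ with the multivalued flat section $e^{-zR}v$.

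The operator $R$ is the only one with eigenvalues in $[0,1)$ and exponential $e^{2\pi\ii R}$, and it is a polynomial in this exponential. This has two consequences. First, a flat endomorphism of $\cV|_{\Delta^*}$ commutes with $R$. It is therefore constant in the trivialization, and extends over $0$.

Second, a flat nondegenerate Hermitian form $S$ on $\cV|_{\Delta^*}$ gives a form $S$ on $V$ that is invariant under $e^{2\pi\ii R}$. The adjoint of $R$ has the same eigenvalues and the same exponential as $R$, so $R$ is self-adjoint. Hence the $V_\alpha$ are mutually orthogonal and $N$ is self-adjoint. The uniqueness of $W$ gives $W_\ell^\perp=W_{-\ell-1}$, so $S$ induces a perfect pairing between $\gr^W_\ell V$ and $\gr^W_{-\ell}V$.

\subsection{Flat sections}
The following computation is classical; it underlies the theorem of the fixed part~\cite[\S7]{Sch73}.

\begin{lem}\label{lem:flat}
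Let $u\neq0$ be a flat section of a polarized variation of Hodge structure on a domain in $\C$. Then $\log\|u\|$ is subharmonic. If $\|u\|$ is constant, then the Hodge components of $u$ are flat.
\end{lem}

\begin{proof}
Write the covariant derivatives along $\partial_z$ and $\partial_{\bar z}$ as $D'+\theta$ and $D''+\theta^*$. Here $D'$ and $D''$ preserve types, while $\theta$ and $\theta^*$ have types $(-1,1)$ and $(1,-1)$. Since $S$ is flat, $(D',D'')$ is a metric connection for the Hodge metric, and $\theta^*$ is adjoint to $\theta$. The $(-1,1)$-part of the equation $[D'+\theta,D''+\theta^*]=0$ is $[D'',\theta]=0$.

Put $h=\|u\|^2$. From $D'u=-\theta u$ and $D''u=-\theta^*u$ we get
\[
\partial_zh=-2\langle\theta u,u\rangle=-2\langle u,\theta^*u\rangle,\qquad
\partial_{\bar z}\partial_zh=2\|\theta u\|^2+2\|\theta^*u\|^2.
\]
Thus $|\partial_zh|^2\leq4h\|\theta u\|\|\theta^*u\|\leq h\,\partial_{\bar z}\partial_zh$, which is the first claim. If $h$ is constant, then $\theta$, $\theta^*$, $D'$ and $D''$ all kill $u$. Each has pure type, so each kills every Hodge component of $u$.
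\end{proof}

\subsection{Duality}\label{subsec:dual}
Let $D\subset X$ be a compact effective divisor and $\cE$ a vector bundle on $X$. Serre duality~\cite{RR70}, applied to $\cE|_D$, says that
\[
H^q(D,\cE|_D)\times H^{n-q}\bigl(D,\cE^\vee\otimes\Omega^{n+1}_X(D)|_D\bigr)\to H^n\bigl(D,\Omega^{n+1}_X(D)|_D\bigr)\xrightarrow{\ \mathrm{tr}\ }\C
\]
is a perfect pairing. The trace is the connecting map to $H^{n+1}_c(X,\Omega_X^{n+1})$, followed by integration. Concretely, a class is represented by a smooth $(0,n)$-form $\eta$ near $D$, with values in $\Omega^{n+1}_X(D)$, such that $\dbar\eta$ has no pole. Its trace is $\int_{X\setminus D}\dbar(\chi\eta)$, where $\chi$ is a cutoff function equal to $1$ near $D$.

\section{Logarithmic forms and the residue}\label{sec:logdr}

\subsection{Smooth logarithmic forms}
Near a point of $Y$ choose coordinates with $t=x_0^{e_0}\cdots x_r^{e_r}$. Then $\sO_X(-\ceil{\alpha Y})$ is generated by $x^{\ceil{\alpha e}}=\prod_{i\leq r}x_i^{\ceil{\alpha e_i}}$. Consider the forms that are locally $x^{\ceil{\alpha e}}$ times a polynomial, with smooth coefficients, in
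\begin{equation}\label{eq:frame}
\frac{dx_0}{x_0},\dots,\frac{dx_r}{x_r},\quad dx_{r+1},\dots,dx_n,\quad d\bar x_0,\dots,d\bar x_n.
\end{equation}
Modulo multiples of $dt/t$, they form the Dolbeault resolution $\cA_\alpha$ of $K_\alpha$. It is a double complex with terms $\cA^{p,q}_\alpha=\cA^{0,q}_X\otimes K^p_\alpha$ and differential $d=\partial+\dbar$.

Let $A_\alpha$ be the space of germs along $Y$ of sections of $\cA_\alpha$, filtered by the degree $p$. Restriction to a smooth fiber is well defined, and it respects types, products, $\partial$ and $\dbar$. The stalks
\[
\cV^j_\alpha=(\bR^jf_*K_\alpha)_0=H^j(A_\alpha),\qquad \cF^{p,j}_\alpha=(\bR^jf_*F^pK_\alpha)_0=H^j(F^pA_\alpha)
\]
are finitely generated over $\C\{t\}$, by Grauert's theorem~\cite{Gra60}. We usually omit $j$.

For $\alpha<\beta$, the filtered complex $A_\alpha/A_\beta$ computes the hypercohomology of $K_\alpha/K_\beta$. The latter is a finite iterated extension of the nonzero $C_\gamma$ with $\alpha\leq\gamma<\beta$, and these $\gamma$ are rational. Note that $K_{\alpha+1}=tK_\alpha$ and $K_0/K_1=\relome{\bullet}|_Y$.

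\subsection{The connection}
Patch the vector fields $\xi_i=e_i^{-1}x_i\partial_{x_i}$ by a partition of unity. This gives a smooth logarithmic vector field $\xi$ of type $(1,0)$ near $Y$ with $\xi(t)=t$. The Lie derivative $\nabla=d\iota_\xi+\iota_\xi d$ kills $dt/t$, so it acts on every complex $\cA_\alpha$. It satisfies $\nabla(ga)=tg'a+g\nabla a$ for $g\in\C\{t\}$. By Cartan's formula, it induces the Gauss-Manin derivative along $t\partial_t$ over $\Delta^*$. Another choice $\xi'$ gives a homotopic operator, because $\iota_{\xi-\xi'}$ acts on relative forms.

\begin{lem}\label{lem:nilp}
The operator $\nabla-\alpha$ is nilpotent on $\bH^j(C_\alpha)$.
\end{lem}

\begin{proof}
By the hypercohomology spectral sequence, it is enough to show that $(\nabla-\alpha)^{n+1}$ kills the cohomology sheaves of $C_\alpha$. On these sheaves $\nabla$ agrees locally with the Lie derivative $\nabla_i$ along any $\xi_i$.

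Let $J=\{i\leq r:\alpha e_i\in\Z\}$, so that locally $K_{>\alpha}=\bigl(\prod_{i\in J}x_i\bigr)K_\alpha$. The $\nabla_i$ kill the forms \eqref{eq:frame}. For $i\in J$ we have $(\nabla_i-\alpha)(x^{\ceil{\alpha e}}g)=x^{\ceil{\alpha e}}\xi_i(g)$. Hence $\prod_{i\in J}(\nabla_i-\alpha)$ maps $K_\alpha$ into $K_{>\alpha}$.
\end{proof}

\begin{prop}\label{prop:free}
The modules $\cV_\alpha$ are free. For $\alpha<\beta$, the map $\cV_\beta\to\cV_\alpha$ is injective, with cokernel $\bH^j(K_\alpha/K_\beta)$. In particular $V=\cV_0/t\cV_0$. The eigenvalues of $R$ lie in $[0,1)\cap\Q$, and $\cV_\alpha/\cV_1=V_{\geq\alpha}$ for $0\leq\alpha\leq1$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:nilp}, the eigenvalues of $\nabla$ on $\bH^j(K_\alpha/K_\beta)$ lie in $[\alpha,\beta)\cap\Q$. For injectivity we may assume that $K_\beta=K_{>\alpha}$. The kernel of $\cV_\beta\to\cV_\alpha$ is then a quotient of $\bH^{j-1}(C_\alpha)$, so a power of $\nabla-\alpha$ kills it. But $\nabla-\alpha$ is injective on
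\[
\cV_\beta/t^m\cV_\beta\subset\bH^j(K_\beta/K_{\beta+m})
\]
for every $m\geq1$. The kernel therefore lies in $\bigcap_mt^m\cV_\beta=0$.

The long exact sequence now gives the cokernel. The case $\beta=\alpha+1$ shows that $\cV_\alpha$ has no torsion. Finally, for $0\leq\alpha\leq1$ the eigenvalues of $\nabla$ are at least $\alpha$ on $\cV_\alpha/\cV_1$ and less than $\alpha$ on $\cV_0/\cV_\alpha$.
\end{proof}

\section{The Hodge filtration}\label{sec:hodge}

\subsection{The estimate}

\begin{lem}\label{lem:est}
For small $t\neq0$ there are K\"ahler forms $\omega_t$ on $X_t$, in the class of $\omega$, such that the $L^2$-norm of every $a\in A_\alpha$ on $(X_t,\omega_t)$ satisfies
\[
\|a\|_t=O\bigl(|t|^\alpha\logt^n\bigr).
\]
\end{lem}

\begin{proof}
Let $\sigma_i$ be the canonical section of $\sO_X(Y_i)$. Choose Hermitian metrics such that $\rho_i=-\log|\sigma_i|^2\geq1$ on a compact neighborhood of $Y$. The forms $\partial\dbar\rho_i$ extend smoothly across $Y$. So on this neighborhood, for small $\kappa>0$,
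\[
\omega_P=\omega-\kappa\sum_i\ii\,\partial\dbar\log\rho_i\ \geq\ \frac12\,\omega+\kappa\sum_i\frac{\ii\,\partial\rho_i\wedge\dbar\rho_i}{\rho_i^2}.
\]
With respect to $\omega_P$, smooth forms are bounded and $|\partial\rho_i|=O(\rho_i)$. Since $\sum e_i\rho_i+\log|t|^2$ is bounded, we have $\rho_i=O(\logt)$. Locally $dx_i/x_i+\partial\rho_i$ is smooth, so $|dx_i/x_i|=O(\logt)$. Moreover $|x^{\ceil{\alpha e}}|=O(|t|^\alpha)$, and a relative form has holomorphic degree at most $n$.

Put $\omega_t=\omega_P|_{X_t}$. Covering $Y$ by finitely many charts, we obtain the stated bound pointwise on $X_t$. The volume of $X_t$ does not depend on $t$, so the bound holds in $L^2$.
\end{proof}

\subsection{A $\partial\dbar$-lemma on the central fiber}
On a compact K\"ahler manifold, a $\partial$-exact and $\dbar$-closed form pairs to zero with every $\dbar$-closed form. We need an approximate version whose constants do not depend on the manifold.

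\begin{lem}\label{lem:cut}
Let $Z$ be a compact K\"ahler manifold of dimension $n$. Let $u=\partial c$ be a form of type $(p,q)$, and let $v$ have type $(n-p,n-q)$. For every $\epsilon>0$,
\[
\Bigl|\int_Zu\wedge v\Bigr|\leq\epsilon\,\|c\|\,\|v\|+\epsilon^{-1}\bigl(\|u\|\,\|\dbar v\|+\|\dbar u\|\,\|v\|\bigr).
\]
\end{lem}

\begin{proof}
By the K\"ahler identities, the Laplacians of $\partial$ and $\dbar$ are the same operator $\Box$. It commutes with $\partial$, $\dbar$ and $\dbar^*$. Let $\Pi$ be the projection onto the eigenspaces with eigenvalue at most $\epsilon^2$, and put $T=\dbar^*\Box^{-1}(1-\Pi)$. Then
\[
\|\partial\Pi\|\leq\epsilon,\qquad\|T\|\leq\epsilon^{-1},\qquad u=\partial\Pi c+\dbar Tu+T\dbar u.
\]
Wedge the last identity with $v$ and integrate. In the middle term, use Stokes' theorem to move $\dbar$ onto $v$. The Cauchy-Schwarz inequality gives the result.
\end{proof}

\begin{prop}\label{prop:ddbar}
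In the double complex $A_\alpha/A_{>\alpha}$, every $\partial$-exact and $\dbar$-closed element of pure type is $\dbar$-exact.
\end{prop}

\begin{proof}
Let $D$ be the sum of the $Y_i$ with $\alpha e_i\in\Z$. Then $K_{>\pm\alpha}=K_{\pm\alpha}(-D)$ and $\ceil{\alpha Y}+\ceil{-\alpha Y}=Y_\red-D$. Hence
\[
K^p_\alpha\otimes K^{n-p}_{-\alpha}\to\Omega^{n+1}_X(D),\qquad u\otimes v\mapsto\frac{dt}{t}\wedge u\wedge v,
\]
is a perfect pairing of bundles. By \S\ref{subsec:dual}, the space $H^q(D,C^p_\alpha)$ is dual to $H^{n-q}(D,C^{n-p}_{-\alpha})$.

Represent the given element by $u=\partial c\in A^{p,q}_\alpha$, with $c\in A^{p-1,q}_\alpha$ and $\dbar u\in A_{>\alpha}$. Take any $v\in A^{n-p,n-q}_{-\alpha}$ with $\dbar v\in A_{>-\alpha}$. It suffices to show that $\eta=\frac{dt}{t}\wedge u\wedge v$ has trace zero. By Stokes' theorem and integration along the fibers,
\[
\mathrm{tr}\,[\eta]=\lim_{\rho\to0}\int_{|t|\geq\rho}d(\chi\eta)=-\lim_{\rho\to0}\int_{|t|=\rho}\Bigl(\int_{X_t}u\wedge v\Bigr)\frac{dt}{t}.
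\]

Choose $\delta>0$ with $K_{>\pm\alpha}=K_{\pm\alpha+\delta}$. Lemma~\ref{lem:est} gives
\[
\|c\|_t\|v\|_t=O\bigl(\logt^{2n}\bigr),\qquad
\|u\|_t\|\dbar v\|_t+\|\dbar u\|_t\|v\|_t=O\bigl(|t|^\delta\logt^{2n}\bigr).
\]
By Lemma~\ref{lem:cut} with $\epsilon=|t|^{\delta/2}$, we have $\int_{X_t}u\wedge v=O(|t|^{\delta/2}\logt^{2n})$. So the limit is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hodge}]
We first work in $A_\alpha/A_{>\alpha}$. Suppose that $dc$ has degree $p+q$ and lies in $F^p$. Its $(p,q)$-component $\partial c^{p-1,q}+\dbar c^{p,q-1}$ is $\dbar$-closed, and hence $\dbar$-exact by Proposition~\ref{prop:ddbar}. Thus $dc\in dF^p+F^{p+1}$. Repeating the argument gives $dc\in dF^p$. This proves that $\bH^j(F^pC_\alpha)\to\bH^j(C_\alpha)$ is injective.

Now let $s\in\cF^p_\alpha$ have image in $\cV_{>\alpha}$. Then $s$ vanishes in $\bH^j(C_\alpha)$, hence in $\bH^j(F^pC_\alpha)$, so it comes from $\cF^p_{>\alpha}$. By iteration, if the image of $s$ lies in $\cV_\beta$ for some $\beta>\alpha$, then $s$ comes from $\cF^p_\beta$.

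For $\beta=\alpha+1$, this says that $\cF^p_\alpha\to\cV_\alpha$ is injective modulo $t$. A minimal set of generators of $\cF^p_\alpha$ therefore maps to part of a basis of $\cV_\alpha$. So $\cF^p_\alpha$ is a direct summand of $\cV_\alpha$, and $\cF^p_\beta=\cF^p_\alpha\cap\cV_\beta$ for all $\beta>\alpha$.

Since this holds in every degree, the long exact sequences give
\[
\bH^j\bigl(F^p(K_\alpha/K_\beta)\bigr)=\cF^p_\alpha/\cF^p_\beta\subset\cV_\alpha/\cV_\beta=\bH^j(K_\alpha/K_\beta).
\]
Hence the Hodge spectral sequence of every $K_\alpha/K_\beta$ degenerates at $E_1$. For $0\leq\alpha<1$, the space $F^pV\cap V_{\geq\alpha}$ is the image of $\cF^p_0\cap\cV_\alpha=\cF^p_\alpha$. This proves the last assertion.
\end{proof}

\section{The weight filtration and the polarization}\label{sec:weight}

\subsection{Homogeneous variations}
We first treat the variations that will appear as rescaled limits. A \emph{homogeneous variation} of weight $w$ is a finite-dimensional graded space $E=\bigoplus E_\ell$ with the following data:
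\begin{itemize}
\item an operator $N$ of degree $-2$ with $N^\ell\colon E_\ell\simeq E_{-\ell}$ for $\ell\geq0$;
\item a Hermitian form $S$ pairing $E_\ell$ only with $E_{-\ell}$, for which $N$ is self-adjoint;
\item a filtration $F$ by graded subspaces with $NF^p\subset F^{p-1}$, such that $e^{-N}F$ defines a Hodge structure of weight $w$ polarized by $S$.
\end{itemize}

For $\lambda>0$, let $g_\lambda$ act on $E_\ell$ by $\lambda^{\ell/2}$, so that $g_\lambda Ng_\lambda^{-1}=\lambda^{-1}N$. The operators $g_\lambda$ and $e^{\ii yN}$, for $y\in\R$, preserve $S$. They carry the filtration $e^{zN}F$ at the point $z$ to those at $z/\lambda$ and $z+\ii y$. These substitutions generate a group acting transitively on the half-plane $\mathrm{Re}\,z<0$. Hence $z\mapsto e^{zN}F$ is a polarized variation there, and its Hodge norms satisfy
\begin{equation}\label{eq:hom}
\|v\|_{-\lambda+\ii y}=\|g_\lambda e^{-\ii yN}v\|_{-1}.
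\end{equation}

\begin{ex}
Let $M_1=\C e_+\oplus\C e_-$, with $e_\pm$ in degree $\pm1$. Put $Ne_+=e_-$, $S(e_+,e_-)=-1$, $F^0=M_1$, $F^1=\C e_+$ and $F^2=0$. The vectors $e_+-e_-$ and $e_++e_-$ are orthogonal, with squares $2$ and $-2$. So $M_1$ is a homogeneous variation of weight $1$, and $M_m=\mathrm{Sym}^mM_1$ is one of weight $m$. On $M_m$ the operator $N$ has a single Jordan block, and $F^p$ is spanned by the $e_+^ie_-^{m-i}$ with $i\geq p$.
\end{ex}

\begin{prop}\label{prop:hom}
Let $E$ be a homogeneous variation of weight $w$. Then $F$ is the Hodge filtration of a Hodge structure of weight $w+\ell$ on each $E_\ell$, and $N$ has type $(-1,-1)$. For $m\geq0$, the form $S(N^m-,-)$ polarizes $P_m=E_m\cap\ker N^{m+1}$.
\end{prop}

\begin{proof}
Let $U_m$ be the space of linear maps $M_m\to E$ that preserve degrees and commute with $N$. These are exactly the flat sections of the variation $\Hom(M_m,E)$ that are fixed by all $g_\lambda$ and $e^{\ii yN}$. By transitivity, they have constant Hodge norm. Their Hodge components are flat by Lemma~\ref{lem:flat}. The components are again fixed, because the group preserves the variation. So $U_m=\bigoplus_{a+b=w-m}U_m^{a,b}$ is a constant Hodge substructure of $\Hom(M_m,E)$.

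The evaluation map $\bigoplus_mU_m\otimes M_m\to E$ is bijective, by the Lefschetz decomposition for $N$. It is a morphism of Hodge structures at $z=-1$, so it identifies the filtrations at that point. As it commutes with $e^{N}$, it also identifies the filtrations $F$. Assign the type $(a+i,b+i)$ to $U_m^{a,b}\otimes e_+^ie_-^{m-i}$, which lies in degree $2i-m$. This gives the required Hodge structures, and $N$ has type $(-1,-1)$.

We have $P_m=U_m\otimes e_+^m$. If $v\in P_m$ has type $(a+m,b+m)$, then $e^{-N}v$ has type $(a+m,b)$ for the Hodge structure at $z=-1$. For $v,v'\in P_m$,
\[
S(e^{-N}v,e^{-N}v')=S(e^{-2N}v,v')=\frac{(-2)^m}{m!}\,S(N^mv,v').
\]
Hence different types in $P_m$ are orthogonal for $S(N^m-,-)$. Moreover $(-1)^{b+m}S(N^mv,v)>0$ for $v\neq0$ of type $(a+m,b+m)$.
\end{proof}

\subsection{The rescaled limit}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Use the trivialization of \S\ref{subsec:log}, and let $F^p(t)\subset V$ be the fiber of $F^p\cV$ at $t$. On the space $V$ of flat sections, the Hodge filtration at $z$ is $\Phi^p(z)=e^{zR}F^p(e^z)$. The Hodge norms satisfy $\|e^{2\pi\ii R}v\|_{z+2\pi\ii}=\|v\|_z$. For $v\in V_\alpha$ we have $e^{-zR}v=t^{-\alpha}e^{-zN}v$. So assumption (2) shows that $\|v\|_z$ grows at most polynomially in $|z|$ as $\mathrm{Re}\,z\to-\infty$.

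\smallskip\noindent\emph{Step 1: the sharp bound.}
Let $\phi\colon M_m\to V_\alpha$ be a nonzero linear map commuting with $N$. View it as a flat section of the variation $\Hom(M_m,V)$. Since
\[
e^{2\pi\ii R}\,\phi\,e^{-2\pi\ii N}=e^{2\pi\ii\alpha}\phi,
\]
its Hodge norm has period $2\pi\ii$. Thus $\psi=\log\|\phi\|$ is a function of $t$, and it is subharmonic by Lemma~\ref{lem:flat}. The polynomial bound above and \eqref{eq:hom} give $\psi\leq C\log\logt$ for small $t$. Hence $\psi+\epsilon\log|t|\to-\infty$ as $t\to0$, for every $\epsilon>0$. Apply the maximum principle on a fixed small punctured disk, and let $\epsilon\to0$. We find that $\psi$ is bounded above near $0$.

By the Jordan normal form, $V$ is the direct sum of the images of finitely many injective maps $\phi$ of this kind. The gradings of the $M_m$ give a grading of $V$ that splits $W$. We use it to identify $V$ with $\gr^WV$, compatibly with $N$ and $R_s$, and to define $g_\lambda$ on $V$. The boundedness of the $\|\phi\|$ and \eqref{eq:hom} yield
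\begin{equation}\label{eq:sharp}
\|g_\lambda^{-1}v\|_{-\lambda}=O(1)\qquad(\lambda\to\infty)
\end{equation}
for every $v\in V$.

\smallskip\noindent\emph{Step 2: a polarized limit exists.}
Transport the Hodge structure at $z=-\lambda$ by $g_\lambda$. The result has Hodge filtration $g_\lambda\Phi(-\lambda)$ and polarization $S_\lambda=S(g_\lambda^{-1}-,g_\lambda^{-1}-)$. Its Hodge metric $h_\lambda$ is bounded, by \eqref{eq:sharp}. Since $W_\ell^\perp=W_{-\ell-1}$, the forms $S_\lambda$ converge to the nondegenerate form $\hat S$ induced by $S$ on $\gr^WV$.

In a fixed basis, $\det h_\lambda=|\det S_\lambda|$ has a positive limit. So the $h_\lambda$ stay in a compact set of positive definite forms. Along a sequence $\lambda\to\infty$, they converge to a metric $h$, and the Hodge subspaces converge in their Grassmannians. The limit subspaces are mutually orthogonal for $h$ and for $\hat S$, and $(-1)^q\hat S=h$ on the one of type $(p,q)$. They therefore form a Hodge structure of weight $w$ polarized by $\hat S$.

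\smallskip\noindent\emph{Step 3: identifying the limit.}
Let $\hat F^p=\bigoplus_{\alpha,\ell}F^p\gr^W_\ell V_\alpha$. Take $\hat v\in F^p\gr^W_\ell V_\alpha$ and lift it to $v\in F^pV_\alpha\cap W_\ell$. By \eqref{eq:F}, there is a section $s$ of $F^p\cV$ with $s(0)\in v+V_{>\alpha}$. The eigenvalues of $R$ lie in $[0,1)$, so for some $\delta>0$,
\[
\Phi^p(-\lambda)\ni e^{\alpha\lambda}e^{-\lambda R}s(e^{-\lambda})=e^{-\lambda N}v+O(e^{-\delta\lambda}).
\]
Apply $\lambda^{-\ell/2}g_\lambda$ and use $g_\lambda e^{-\lambda N}=e^{-N}g_\lambda$. The resulting vectors lie in $g_\lambda\Phi^p(-\lambda)$ and converge to $e^{-N}\hat v$. So the $p$-th step of the limit filtration contains $e^{-N}\hat F^p$. Both spaces have dimension $\mathrm{rank}\,F^p\cV$, so they are equal.

Griffiths transversality extends over $0$, because the $F^p\cV$ are subbundles. It gives $RF^pV\subset F^{p-1}V$, and hence $N\hat F^p\subset\hat F^{p-1}$. Thus $(\gr^WV,N,\hat S,\hat F)$ is a homogeneous variation of weight $w$. So is each summand $\gr^WV_\alpha$, since these summands are orthogonal and compatible with $\hat F$. Proposition~\ref{prop:hom} completes the proof.
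\end{proof}

\section{The limiting mixed Hodge structure}\label{sec:lmhs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\cV=\bigoplus_j\bR^jf_*K_0$. By Proposition~\ref{prop:free} and Theorem~\ref{thm:hodge}, it is a vector bundle with a logarithmic connection, filtered by subbundles, and its filtered fiber at $0$ is $(V,F)$. Over $\Delta^*$ it is the usual variation on the cohomology of the fibers. There $\sfX$ and the form $S$ of Example~\ref{ex:kahler} are flat.

The Lefschetz decomposition
\begin{equation}\label{eq:lef}
\cV=\bigoplus_{k\geq0}\ \bigoplus_{0\leq i\leq k}\sfX^i\cP^{n-k}
\end{equation}
over $\Delta^*$ is flat and compatible with $F$. Its projectors extend over $0$ by \S\ref{subsec:log}, and so do the isomorphisms $\sfX^i\colon\cP^{n-k}\to\sfX^i\cP^{n-k}$ and their inverses. The extensions remain compatible with $F$, up to the shift by $i$, because the $F^p\cV$ are subbundles. So \eqref{eq:lef} holds over $\Delta$, as a decomposition of filtered bundles with connection.

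The primitive part $\cP^{n-k}$ is a variation of weight $n-k$ over $\Delta^*$, polarized by $S(\sfX^k-,-)$. Let $s$ be a section of it with $s(0)\in V_\alpha$. By Proposition~\ref{prop:free}, $s$ lies in $\cV_\alpha$, so it is represented by a closed form $a\in A_\alpha$. The $\omega_t$-harmonic representative of $s(t)$ has $L^2$-norm at most $\|a\|_t$. By Example~\ref{ex:kahler} and Lemma~\ref{lem:est}, the Hodge norm of $s$ is $O(|t|^\alpha\logt^n)$. Thus Theorem~\ref{thm:limit} applies to $\cP^{n-k}$.

Put $E_{k,\ell}=\gr^W_\ell V_\alpha^{n+k}$. In \eqref{eq:lef}, pass to the fiber at $0$, to the $\alpha$-eigenspace, and to $\gr^W$. Transport the Hodge structures of Theorem~\ref{thm:limit} by the powers of $\sfX$, shifting types by $(1,1)$ each time. This gives conditions (1) and (2) of \S\ref{subsec:hl}, with Hodge filtration $F$. Condition (3) follows from Example~\ref{ex:kahler} and \S\ref{subsec:log}. Condition (4) is the last assertion of Theorem~\ref{thm:limit} for $\cP^{n-k}$. This proves the first statement.

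For the second, let $G^qV^j_\alpha$ be the orthogonal complement of $F^{n-q+1}V^{2n-j}_\alpha$ under $S$. Since $W_\ell^\perp=W_{-\ell-1}$, the filtration $G$ induces on $E_{k,\ell}$ the orthogonal complement of $F^{n-q+1}E_{-k,-\ell}$. By (3), (4) and the two Lefschetz decompositions, $S$ pairs $E^{a,b}_{k,\ell}$ perfectly with $E^{n-b,n-a}_{-k,-\ell}$, and trivially with the other types. This complement is therefore $\bigoplus_{b\geq q}E^{a,b}_{k,\ell}$. Hence $(V^j_\alpha,W_{\bullet-j},F,G)$ is a complex mixed Hodge structure, and so is the direct sum over $\alpha$.
\end{proof}

\end{document}
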